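\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{MainThmA}{Theorem A}
\newtheorem*{MainThmB}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\dd}{\mathrm d}
\newcommand{\dm}{\mathrm d_{\mathfrak m}}
\newcommand{\LL}{\mathrm L}
\newcommand{\Ho}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HO}{\mathrm{H}\Omega}
\newcommand{\Tp}{T_{\rm poly}}
\newcommand{\Dp}{D_{\rm poly}}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\mg}{\mathfrak g}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Cap-products in twisted Tsygan formality]
{Compatibility with cap-products in twisted Tsygan formality and a twisted homological Duflo isomorphism}
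\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Shoikhet--Tsygan formality, and its compatibility with cap-products at an arbitrary
Maurer--Cartan element, to Hochschild chains twisted by any diffeomorphism that preserves a connection.
Forms on the manifold are replaced by forms on the derived fixed locus. This computes the Hochschild
homology of a quantized Poisson orbifold $[X/G]$ and gives a twisted homological Duflo isomorphism.

We also show that the compatibility with cap-products does not extend to all singular spaces.
For $k[x,y,z]/(x,y,z)^2$ no linear isomorphisms take the cap-product to the contraction of derived forms
with derived polyvector fields.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth manifold and $(\mathfrak m,\dm)$ a commutative DG algebra, complete with respect to a
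DG ideal $\mathfrak n$. Kontsevich's $L_\infty$-quasi-isomorphism $\mathcal U$ \cite{K} turns a
{\bf Maurer--Cartan element} (MCE) $\gamma\in\Tp^{\mathfrak n}(X)$ into a curved $A_\infty$-structure
\[
\tg=\mu+\sum_{n\geq1}\frac1{n!}\,\mathcal U_n(\gamma,\dots,\gamma)
\]
on functions, where $\mu$ is the usual product. The derivative $\mathcal U_\gamma$ identifies the cohomology of
$\dm+[\gamma,\ ]$ with the Hochschild cohomology of $\tg$. By Shoikhet \cite{Sh} and Dolgushev \cite{D2}, the
Hochschild homology of $\tg$ is computed by differential forms with the differential $\dm+\LL_\gamma$.
Calaque and Rossi \cite[Theorem A]{CR} proved that the cap-product with $\mathcal U_\gamma(\alpha)$ then becomes
the contraction with $\alpha$. This compatibility has been lifted to the chain level \cite{DTT,W}, and
recently extended to DG manifolds by Liao, Sti\'enon and Xu \cite{LSX}.

All these results concern chains with coefficients in the algebra itself. For an orbifold $[X/G]$ they
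describe only the sector of the identity, since the other sectors consist of chains twisted by elements of $G$.
After quantization, the twisted sectors have been computed for symplectic structures \cite{DE,NPPT,PPT}.
We know of no formality theorem for them, even one that ignores the cap-product.

\medskip

Our first aim is to prove such a theorem. Let $g$ be a diffeomorphism of $X$ preserving a connection.
This is the hypothesis under which $\mathcal U$ is known to be equivariant \cite{D1}. It holds for maps of finite
order, for isometries, and for all affine automorphisms of $\mathbb R^d$. The fixed locus $Y$ of $g$ is a
submanifold. We denote by $C^{\rm poly}(X,g)$ the complex of $g$-twisted Hochschild chains. Its part of degree $-m$
consists of the jets of functions on $X^{m+1}$ along the diagonal copy of $Y$.

At each fixed point, $g$ is linear in exponential coordinates. On the formal neighbourhood of $Y$ it therefore
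has a Jordan decomposition $g=s\circ e^v$, with $s$ semisimple and $v$ a nilpotent vector field. Let $Z\supset Y$ be the
formal submanifold fixed by $s$, and $\mathcal A(Z)$ its differential forms with reversed grading. Then
$(\mathcal A(Z),-\iota_v)$ is a Koszul model of the derived fixed locus of $g$. For a polyvector field $\alpha$ on $X$,
let $\alpha^s$ be its restriction to $Z$, projected to $\bigwedge TZ$ along the image of $1-\dd s$.

\begin{MainThmA}
Let $g$ be a diffeomorphism of $X$ preserving a connection. Then $C^{\rm poly}(X,g)$ and $(\mathcal A(Z),-\iota_v)$ are
quasi-isomorphic $L_\infty$-modules over $\Tp(X)^g$. For every $g$-invariant MCE $\gamma$, the induced isomorphism
\[
\Ho^\bullet\Big(C^{{\rm poly},\mathfrak m}(X,g),\dm+\LL_{\tg}\Big)\,\xrightarrow{\ \sim\ }\,
\Ho^\bullet\Big(\mathcal A^{\mathfrak m}(Z),\dm+\LL_{\gamma^s}-\iota_v\Big)
\]
is {\bf compatible with cap-products}. That is, it takes the cap-product with $\mathcal U_\gamma(\alpha)$ to $\iota_{\alpha^s}$
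for every class $\alpha\in\Ho^\bullet\big(\Tp^{\mathfrak m}(X),\dm+[\gamma,\ ]\big)$, invariant or not.
\end{MainThmA}

If $g$ lies in a compact group acting on $X$, then $v=0$ and $Z=Y$, so the right-hand side is simply the
Poisson homology of the fixed locus. For $g=\mathrm{id}$ we recover the theorem of Calaque and Rossi.

\medskip

Theorem A extends that theorem to quotient singularities, viewed as orbifolds. Our second aim is to decide whether
smoothness can be dropped altogether. A commutative algebra $A$ has derived polyvector fields $\HT^\bullet(A)$ and derived forms
$\HO_\bullet(A)$, which are additively isomorphic to $\HH^\bullet(A)$ and $\HH_\bullet(A)$ in characteristic zero \cite{Q}.
They are the tangent cohomology and homology at the differential of a resolution of $A$. In view of \cite{LSX}, and of Pridham's
formality for cochains when the cotangent complex is perfect \cite{P}, one may hope that the two module structures always
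agree after a Duflo-type correction. They do not.

\begin{MainThmB}
Let $A=k[x,y,z]/(x,y,z)^2$, with $k$ of characteristic zero. No pair of degree-preserving linear isomorphisms
$\HH^\bullet(A)\cong\HT^\bullet(A)$ and $\HH_\bullet(A)\cong\HO_\bullet(A)$ takes the cap-product to the contraction.
\end{MainThmB}

The behaviour of products with respect to the Hodge decomposition itself is studied in \cite{BW,BRZ}.
Theorem B excludes every other identification as well.

\begin{Rem*}
We do not treat diffeomorphisms that preserve no connection, nor twisted versions of the DG manifolds of \cite{LSX} or of the higher
operations of \cite{W}. We also do not treat the action of twisted sectors of \emph{co}homology. Products of those
are known to depend on $\gamma$ already when $\gamma$ is a function \cite{Shk}.
\end{Rem*}

The proof of Theorem A starts with a linear map $g$. Section \ref{s-1} sets up the algebra. In Section \ref{s-2} we replace
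Shoikhet's angle form by forms with monodromy around the centre of the disk. At roots of unity they come from a cyclic cover,
an idea familiar from cyclotomic associators \cite{E}. In Section \ref{s-3} we build the morphism. Eigenvalues off the unit circle
are reached by analytic continuation, and the unipotent part of $g$ is handled by quantizing the equivariant
Hochschild--Kostant--Rosenberg map of Block and Getzler \cite{BG}. Section \ref{s-4} treats the cap-product by the homotopy argument of
\cite{K,MT,CR}, with a closed one-form in place of their curve on Kontsevich's eye.

Section \ref{s-5} contains the application to orbifolds and the proof of Theorem B. Section \ref{s-6} contains the twisted Duflo
isomorphism. The globalisation, which follows \cite{D1,D2}, is carried out in Section \ref{s-7}.

\section*{Notation}

For a complex $M$ we put $M^{\mathfrak m}=\varprojlim M\otimes\mathfrak m/\mathfrak n^j$. Polyvector fields on a vector space are functions of
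coordinates $x^k$ and of the odd variables $\xi_k=\partial/\partial x^k$. The form $\dd x^k$ has degree $-1$, and $\LL_\alpha=[\dd,\iota_\alpha]$.
The upper half-plane is $\mathbb H$, and $\omega(z,w)=\frac1{2\pi}\dd\arg\frac{w-z}{w-\bar z}$ is Kontsevich's angle form.

We keep the orientations and Koszul signs of the untwisted formality theorems \cite{AMM,Sh,CR}. Our integrals are taken over the same
oriented spaces, and our forms have the same degrees. Each boundary face therefore carries the same sign as in the untwisted case, and we
abbreviate such signs by $\pm$.

\section{Algebraic structures on twisted Hochschild chains}\label{s-1}

Let $A$ be an algebra with an automorphism $g^*$; for functions, $g^*a=a\circ g$. A {\bf marked cochain} is a Hochschild
cochain $\Phi$ with one distinguished argument, which we underline. It acts on a chain $c=(a_0|\cdots|a_m)$ by
\[
\Phi_*c=\sum\pm\big(\Phi(g^*a_{j+1},\dots,g^*a_m,\underline{a_0},\dots,a_i)\,|\,a_{i+1}|\cdots|a_j\big).
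\]
For a $g$-invariant cochain $P$, let $\underline P$ be the sum of all its markings, and put
\[
\LL_Pc=\sum\pm\big(a_0|\cdots|a_i|P(a_{i+1},\dots,a_j)|\cdots|a_m\big)+\underline P_*c .
\]
These are the usual formul\ae, except that an entry receives $g^*$ when it is carried past $a_0$. In particular $\LL_\mu$ is the
twisted Hochschild differential, with $\LL_\mu(a_0|a_1)=a_0a_1-g^*(a_1)a_0$.

Let $\tg$ be a $g$-invariant curved $A_\infty$-structure over $\mathfrak m$, and put $\mathrm b_\gamma=\dm+\LL_{\tg}$. Marked cochains are the
endomorphisms of the diagonal $A_\infty$-bimodule. Their differential is $\partial\Phi=\dm\Phi+\tg\{\Phi\}\mp\Phi\{\tg\}$, where braces denote
insertion and the mark is inherited.

\begin{Lem}\label{l-alg}
We have $[\LL_P,\LL_Q]=\LL_{[P,Q]}$ for invariant $P,Q$, and $[\mathrm b_\gamma,\Phi_*]=(\partial\Phi)_*$ for every marked cochain $\Phi$.
\end{Lem}
\begin{proof}
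In both commutators the terms with disjoint blocks of arguments cancel, and the nested terms give the right-hand side.
The only change from the untwisted case is that the output of an inner operation may be carried past $a_0$.
Such an operation is $P$, $Q$ or $\tg$, so the resulting $g^*$ can be moved to its arguments.
\end{proof}

For any cochain $P$, the {\bf cap-product} is
\begin{equation}\label{eq-cap}
P\cap c=(\Phi_P)_*c,\qquad \Phi_P=\sum\pm\,\tg\big(\dots,\underline{a_0},\dots,P(\dots),\dots\big).
\end{equation}
As $P\mapsto\Phi_P$ is a chain map, it descends to cohomology. For $g=\mathrm{id}$ it is the cap-product of \cite{CR}.
For polydifferential operators, all these operations act on $C^{\rm poly}(X,g)$.

\section{Configuration spaces and twisted angle forms}\label{s-2}

\subsection{Configuration spaces}

We use the compactified configuration spaces of \cite[Section 3.1]{CR}: $\mathcal C_n$ for the plane, $\mathcal C^+_{n,m}$ for the half-plane, and
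$\mathcal D^+_{n,m+1}$ for the punctured disk. We identify the punctured disk with $\mathbb H/\mathbb Z$ through $q=e^{2\pi iz}$, and call its centre the
{\bf cusp}. A configuration then consists of $n$ interior points and of boundary points $0=t_0<t_1<\dots<t_m<1$.
We write $z_j$ for a point of either kind, and $\theta_j=\Re z_j$.

The boundary faces of $\mathcal D^+_{n,m+1}$ are of three types. In each case the face is a product of a space describing a cluster with a
smaller space $\mathcal D^+$.
\begin{itemize}
\item[$i)$] A set $S$ of at least two interior points collapses in the interior. The first factor is $\mathcal C_S$.
\item[$ii)$] Some interior points and some consecutive boundary points collapse to a point $t$ of the boundary. The first factor is a space $\mathcal C^+$.
\item[$iii)$] A non-empty set $S$ of interior points goes to the cusp. The first factor $\mathcal D_S$ compactifies the configurations in
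$\mathbb C/\mathbb Z$ modulo imaginary translations.
\end{itemize}

\subsection{Twisted angle forms}

For an {\bf exponent} $\nu\in\mathbb C$ put
\[
p_\nu(u)=\frac{e^{2\pi i\nu u}}{e^{2\pi iu}-1}\quad(\nu\neq0),\qquad p_0(u)=\frac1{2i}\cot\pi u,
\]
\[
\kappa_\nu(u)=\tfrac12\big(p_\nu(u)\,\dd u-p_\nu(\bar u)\,\dd\bar u\big),\qquad
\omega_\nu(z,w)=\kappa_\nu(w-z)-\kappa_\nu(w-\bar z).
\]
We also need a form for loops, namely $\omega_\nu(z,z):=-\kappa_\nu(z-\bar z)$. These forms are closed, and
\begin{equation}\label{eq-mono}
\kappa_\nu(u+1)=e^{2\pi i\nu}\kappa_\nu(u),\qquad \kappa_\nu(u)-\tfrac1{2\pi}\dd\arg u\ \text{ is smooth near }u=0 .
\end{equation}
Since $\kappa_0=\frac1{2\pi}\dd\arg\sin\pi u$, the form $\omega_0$ is Shoikhet's angle form, and $\omega_0(z,z)=0$. Moreover
$\kappa_0\to\mp\frac12\dd\Re u$ as $\Im u\to\pm\infty$. For $\nu\ne0$ and $Q=e^{2\pi iu}$ we have
\begin{equation}\label{eq-Q}
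\kappa_\nu(u)=\frac1{4\pi i}\Big(\frac{\bar Q^{1-\nu}}{1-\bar Q}\,\frac{\dd\bar Q}{\bar Q}-\frac{Q^\nu}{1-Q}\,\frac{\dd Q}Q\Big),
\end{equation}
and $\kappa_\nu(-u)$ is given by the same expression with $\nu$ and $1-\nu$ exchanged. Finally, if $0\le\nu<1$ and $r\nu\in\mathbb Z$ for a positive integer $r$, then
\begin{equation}\label{eq-cover}
\kappa_\nu(u)=\sum_{l=0}^{r-1}e^{-2\pi i\nu l}\,\kappa_0\Big(\frac{u+l}r\Big).
\end{equation}
Indeed, the holomorphic parts of the two sides are $r$-periodic, with the same poles, residues and limits at $\pm i\infty$.

\begin{Lem}\label{l-reg}
Take a small chart of $\mathcal D^+_{n,m+1}$, and let $\rho_1,\dots,\rho_h$ be the coordinates defining its faces of type $iii)$.
The forms $\omega_0(z_i,z_j)$ and $\dd\theta_j$ are smooth. For $\nu\ne0$, the form $\omega_\nu(z_i,z_j)$ is a finite sum of terms
$\rho_1^{\ell_1}\cdots\rho_h^{\ell_h}\beta$ with the following properties.
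\begin{itemize}
\item[$a)$] Each $\ell_r$ is zero, or a positive integer multiple of $\nu$ or of $1-\nu$.
\item[$b)$] The form $\beta$ is a combination of smooth forms and of those $\dd\rho_r/\rho_r$ for which $\ell_r$ is not the zero multiple.
Its coefficients are smooth, and entire in $\nu$.
\end{itemize}
\end{Lem}
\begin{proof}
In the chart, $q_j$ is a smooth nowhere vanishing function times the product of the $\rho_r$ whose cluster contains $j$. These clusters are nested.
So for $u=z_j-z_i$ or $z_j-\bar z_i$, one of $Q^{\pm1}$ is a monomial in the $\rho_r$ times a smooth nowhere vanishing function. If the monomial is
non-trivial, we apply \eqref{eq-Q}, or the formula for $\kappa_0$. Otherwise $u$ is smooth in the chart. By \eqref{eq-mono}, $\kappa_\nu(u)$ is then smooth
up to a multiple of $\dd\arg(u-l)$ with $l\in\mathbb Z$, and such forms are smooth on the compactification.
\end{proof}

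Suppose that all non-zero exponents lie in $(0,1)$. A product of these forms then has at worst the integrable singularities
$\rho^{\ell-1}\dd\rho$ with $\ell>0$. Its integral converges and is continuous in the non-zero exponents. Stokes' formula also holds,
as one sees by integrating over $\{\rho_r\geq\varepsilon\}$ and letting $\varepsilon\to0$. The boundary values are as follows.

\begin{Lem}\label{l-faces}
Let $0\le\nu<1$.
\begin{itemize}
\item[$i)$] On a face of type $i)$ with collision point $z$, for distinct $i,j\in S$,
\[
\omega_\nu(z_i,z_j)=\tfrac1{2\pi}\dd\arg(z_j-z_i)+\omega_\nu(z,z).
\]
\item[$ii)$] On a face of type $ii)$, let $z_i$ be in the cluster. Then $\omega_\nu(z_i,z_j)=\omega(z_i,z_j)$ if $z_j$ is another point of the cluster,
and $\omega_\nu(z_i,z_j)=0$ otherwise.
\end{itemize}
In both cases the points of the cluster are lifted next to each other, and all remaining forms come from the second factor.
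\begin{itemize}
\item[$iii)$] On a face of type $iii)$, with $\delta_\nu=1$ for $\nu=0$ and $\delta_\nu=0$ otherwise,
\[
\omega_\nu(z_i,z_j)=\begin{cases}
\delta_\nu(\dd\theta_j-\dd\theta_i),& i\in S,\ j\notin S,\\
\kappa_\nu(z_j-z_i)+\frac12\delta_\nu(\dd\theta_j-\dd\theta_i),& i,j\in S,\ i\ne j,\\
0,& j\in S,\text{ and }i\notin S\text{ or }i=j.
\end{cases}
\]
\end{itemize}
\end{Lem}
\begin{proof}
For $i)$ and $ii)$, use \eqref{eq-mono}. The smooth remainder pulls back to zero on a face where its argument vanishes identically, and
$\omega_\nu(z,w)$ vanishes for real $z$. For $iii)$, use the limits of $\kappa_\nu$ at $\pm i\infty$, which are zero for $0<\nu<1$ by \eqref{eq-Q}.
\end{proof}

\subsection{Two vanishing results}

\begin{Lem}\label{l-cusp}
Let $|S|\geq2$, and let $\beta$ be a product of $2|S|-2$ forms $\dd(\theta_j-\theta_i)$ and $\kappa_{\nu_e}(z_j-z_i)$, with $0\le\nu_e<1$. Suppose that $\beta$ is
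invariant under each translation $z_i\mapsto z_i+1$. Then its integral over the configurations of $S$ in $\mathbb C/\mathbb Z$, modulo all translations, is zero.
\end{Lem}
\begin{proof}
Suppose first that the exponents are rational, with common denominator $r$. Put $Q_i=e^{2\pi iz_i/r}$ and pull back to the finite cover
\[
\{(Q_i)\in(\mathbb C^\times)^S:\ Q_i^r\ne Q_j^r\text{ for }i\ne j\}/\mathbb C^\times .
\]
This is a smooth variety of dimension $|S|-1\geq1$. By \eqref{eq-cover}, each factor of $\beta$ is a linear combination of forms $\dd\arg f$, with $f$ an invertible
regular function. Lemma \ref{l-K1} gives the result.

In general, invariance says that at each point the sum of the incoming exponents minus the sum of the outgoing ones is an integer.
Fix these integers and the set of zero exponents. The rational solutions of this linear system are dense among its solutions with the other exponents in $(0,1)$.
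We conclude by continuity.
\end{proof}

\begin{Lem}\label{l-lin}
For $0\le\nu<1$, $z_1\in\mathbb H$ and $z_2\in\mathbb H\cup\mathbb R$, possibly equal,
\[
\int_{z\in\mathbb H/\mathbb Z}\omega_\nu(z_1,z)\wedge\omega_\nu(z,z_2)=0,\qquad
\int_{z\in\mathbb H/\mathbb Z}\dd\Re z\wedge\omega_0(z,z_2)=0 .
\]
\end{Lem}
\begin{proof}
Transport $\omega$ to the disk by a M\"obius map, and let $o$ be the centre. As forms in $z$,
\[
\omega_0(z_1,z)=\omega(z_1,z),\qquad \dd\Re z=\omega(o,z),\qquad \omega_0(z,z_2)=\omega(z,z_2)-\omega(z,o).
\]
So Lemma \ref{l-K2} settles the case $\nu=0$. For rational $\nu$, integrate over $\mathbb H/r\mathbb Z$ instead. By \eqref{eq-cover} we get a linear combination of
the integrals of $\omega_0\big(\frac{z_1-l}r,\frac zr\big)\wedge\omega_0\big(\frac zr,\frac{z_2+l'}r\big)$, all of which vanish. The general case follows by continuity.
\end{proof}

\section{The twisted formality morphism}\label{s-3}

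Let $V$ be a finite-dimensional real vector space, and let $g=se^v$ be the Jordan decomposition of an element of $\mathrm{GL}(V)$. We view $v$ as a linear
vector field, so that $g^*=s^*e^{\LL_v}$. Put $F=\ker(1-s)$ and $N=\operatorname{im}(1-s)$. Functions on $V$ are polynomials or formal power series.
A $g$-invariant tensor is $s$-invariant and killed by $\LL_v$.

The field $\alpha^s$ on $F$ is obtained from $\alpha$ by setting the variables $x^k,\xi_k$ of $N$ to zero. If $\gamma$ is $s$-invariant, it has no terms linear in these
variables, whence $[\gamma,\alpha]^s=[\gamma^s,\alpha^s]$ for all $\alpha$. We fix a $g$-invariant MCE $\gamma$ and put
\[
\delta=\dm+\LL_{\gamma^s}-\iota_v\quad\text{on }\mathcal A^{\mathfrak m}(F).
\]

\subsection{The explicit formula}

Choose an eigenbasis of $V\otimes\mathbb C$, with $se_k=e^{2\pi i\nu_k}e_k$. We take $\nu_k=0$ on $F$. On $N$ we take the unique $\nu_k$ for which
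\[
\nu_k(\tau):=\Re\nu_k+\tau\Im\nu_k
\]
lies in $(0,1)$ for all small $\tau>0$.

We label the interior points of a configuration by polyvector fields, and the boundary points by functions. On the tensor product of the labels, consider the
form-valued operator
\begin{equation}\label{eq-Theta}
\Theta=\sum_{i,j,k}\omega_{\nu_k}(z_i,z_j)\,\partial^{(i)}_{\xi_k}\partial^{(j)}_{x^k}+\sum_j\sum_{e_k\in F}\dd\theta_j\,\dd x^k\,\partial^{(j)}_{x^k}.
\end{equation}
Here $i$ runs over the interior points and $j$ over all points, including $j=i$. Let $\pr$ multiply the factors and then set to zero all $\xi_k$ and
the coordinates of $N$. With $\Gamma_i=\gamma-\dd\theta_i\,v$, we define
\begin{equation}\label{eq-S}
\mathcal S_\gamma(a_0|\cdots|a_m)=\sum_{n\geq0}\frac1{n!}\int_{\mathcal D^+_{n,m+1}}\pr\,e^\Theta
\Big(\Gamma_1\otimes\cdots\otimes\Gamma_n\otimes e^{t_0\LL_v}a_0\otimes\cdots\otimes e^{t_m\LL_v}a_m\Big).
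\end{equation}
Expanding $e^\Theta$ gives a sum over graphs. For $g=1$ this is Shoikhet's formula. Kontsevich's $\mathcal U$ has the same shape, with the spaces $\mathcal C^+$ and the operator
\[
\Theta^K=\sum_{i\ne j}\sum_k\omega(z_i,z_j)\,\partial^{(i)}_{\xi_k}\partial^{(j)}_{x^k},
\]
followed by the map $\pr^K$ which multiplies and sets the $\xi_k$ to zero.

\subsection{The formula is well defined}\label{ss-def}

There are three points to check. The arguments apply equally to the integral \eqref{eq-H1} below.

\subsubsection{Lifts}
A monomial label survives $\pr$ only if $e^\Theta$ removes all its variables from $N$. So \eqref{eq-mono} gives the following rule:
\begin{equation}\label{eq-rule}
\text{translating a point by $1$ has the same effect as applying $s^*$ to its label.}
\end{equation}
As $\Gamma_i$ is $s$-invariant, the integrand does not depend on the lifts of the interior points.

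\subsubsection{Finiteness}
Modulo $\mathfrak n^j$, only finitely many labels $\gamma$ occur. Give weight $1$ to $x^k$ and $\dd x^k$, and weight $-1$ to $\xi_k$. Choose also a grading of $V$,
preserved by $s$, in which $v$ has degree $1$. Both gradings are respected by $\Theta$ and $\pr$.

Fix homogeneous labels other than the copies of $v$. Since $v$ has weight zero, the output stays in one finite-dimensional weight space, however many copies we add.
But each copy shifts the second degree by one, so only finitely many can occur. Thus \eqref{eq-S} is a finite sum on polynomials modulo $\mathfrak n^j$, and it extends to
formal power series weight by weight.

\subsubsection{Analytic continuation}
Let $s(\tau)$ act on $e_k$ by $e^{2\pi i\nu_k(\tau)}$, so that $s(i)=s$. In an $s$-invariant monomial the signed sum of the $\nu_k$ is an integer, so the signed sum of
their imaginary parts is zero. Hence every $s$-invariant tensor is $s(\tau)$-invariant, and \eqref{eq-S} makes sense for $s(\tau)$ with the same $\gamma$, $v$, $F$ and $N$.

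For small $\tau>0$ all non-zero exponents lie in $(0,1)$, and the integrals converge. By Lemma \ref{l-reg} and a partition of unity, each is a finite sum of integrals of
functions $\prod_r\rho_r^{\ell_r(\tau)-1}\phi$. Here $\phi$ is smooth, compactly supported and entire in $\tau$. Each $\ell_r$ is a real affine function, positive for small $\tau>0$.
Integration by parts continues such an integral meromorphically to $\mathbb C$, with poles only where some $\ell_r(\tau)$ is an integer $\le0$.
These poles are real, so we may \emph{define} the integrals by their values at $\tau=i$.

The identities proved below are linear in these integrals, with coefficients entire in $\tau$. It is enough to prove them for small $\tau>0$.
\emph{We therefore assume in the proofs that $0\le\nu_k<1$.} At $\tau=i$ the identities have real coefficients, so we finally replace the operators by their real parts.

\subsection{The chain map property}

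\begin{Prop}\label{p-chain}
We have $\mathcal S_\gamma\circ\mathrm b_\gamma=\delta\circ\mathcal S_\gamma$.
\end{Prop}
\begin{proof}
Let $\dd^{\rm tot}$ be the sum of $\dm$ and the de Rham differential of the configuration space. The form $e^\Theta$ is closed. So Stokes' formula expresses
$\dm\mathcal S_\gamma(c)$ as the sum of the terms where $\dd^{\rm tot}$ hits a label, and of the contributions of the faces.

\emph{Faces of type $i)$.} By Lemma \ref{l-faces} and the Leibniz rule, $e^\Theta$ factors. One first applies the angle forms of $\mathcal C_S$ to the labels of the cluster and
multiplies them. One then applies the operator $e^\Theta$ of the second factor. The terms $\omega_\nu(z,z)$, summed over all $i,j\in S$, give exactly the loop at the new point.
The integral over $\mathcal C_S$ vanishes for $|S|\geq3$ by Lemma \ref{l-K1}. For $|S|=2$ it is the Schouten bracket. Since $[v,\gamma]=0$, we have
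$\dd^{\rm tot}\Gamma+\frac12[\Gamma,\Gamma]=0$. These faces therefore cancel the terms where $\dd^{\rm tot}$ hits an interior label.

\emph{Faces of type $ii)$.} By Lemma \ref{l-faces}, the cluster carries $\Theta^K$ and has no outgoing edge. It therefore applies to its boundary labels the operator
\[
\mu+\mathcal U(\gamma-\dd t\,v)=\tg-\dd t\,v ,
\]
where the equality follows from Lemma \ref{l-K3}. Now add the terms where $\dd^{\rm tot}$ hits a boundary label. The de Rham part cancels against $-\dd t\,v$, because
\[
(\dd-\dd t\,\LL_v)\,e^{t\LL_v}a=0 .
\]
The operator $\tg$ commutes with $e^{t\LL_v}$, so a cluster not containing $t_0$ gives a term of the first sum in $\LL_{\tg}c$. If the cluster contains $t_0$, then $t=0$, and we translate
by $-1$ the points that tend to $1$. By \eqref{eq-rule}, their labels become $s^*e^{\LL_v}a_j=g^*a_j$. This gives $\underline{\tg}_*c$. Altogether we obtain $\mathcal S_\gamma(\mathrm b_\gamma c)$.

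\emph{Faces of type $iii)$.} By Lemma \ref{l-faces}, the forms on $\mathcal D_S$ are the $\dd\theta_i$ and the $\kappa_\nu(z_j-z_i)$. No edge with non-zero exponent joins $S$ to its complement.
Say $1\in S$, and write $\dd\theta_i=\dd\theta_1+\dd(\theta_i-\theta_1)$. A top-degree term is $\dd\theta_1$ times a form as in Lemma \ref{l-cusp}. So only $S=\{1\}$ contributes.

In that case let $\Theta'$ be the operator of the other points, and $\Psi$ the form on $F$ which they produce. With sums over $e_k\in F$, the operator $\Theta$ restricts to
\[
\Theta'+\sum_{j\ne1}\sum_k\dd\theta_j\,\partial^{(1)}_{\xi_k}\partial^{(j)}_{x^k}
+\dd\theta_1\sum_k\Big(\dd x^k\sum_j\partial^{(j)}_{x^k}-\big(\dd x^k+\partial^{(1)}_{\xi_k}\big)\sum_{j\ne1}\partial^{(j)}_{x^k}\Big).
\]
The second term replaces each $\dd x^k$ in $\Psi$ by $\dd x^k+\partial^{(1)}_{\xi_k}$. After $\pr$, this is the contraction of $\Psi$ with $\Gamma_1^s$. In the coefficient of $\dd\theta_1$, the first part is
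$\dd$ applied after the contraction, and the second part is $\dd$ applied before it. The factor $\dd\theta_1$ can also come from the label $\Gamma_1$. Integrating over $\theta_1$, we get
\[
\big([\dd,\iota_{\gamma^s}]-\iota_v\big)\Psi .
\]
These faces thus complete $\dm\mathcal S_\gamma(c)$ to $\delta\mathcal S_\gamma(c)$.
\end{proof}

The same computation can be made with arbitrary invariant polyvector fields in place of the copies of $\gamma$. It then says that the Taylor components of $\gamma\mapsto\mathcal S_\gamma$
form a morphism of $L_\infty$-modules over $\Tp(V)^g$.

\begin{Prop}\label{p-qis}
The map $\mathcal S_0$, obtained for $\gamma=0$, is a quasi-isomorphism in each weight.
\end{Prop}
\begin{proof}
In a fixed weight, the second grading of Subsection \ref{ss-def} defines a finite filtration. Passing to the associated graded sets $v=0$. The map becomes
\[
(a_0|\cdots|a_m)\longmapsto\frac1{m!}\,a_0\,\dd a_1\cdots\dd a_m\big|_F
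\]
on $s$-twisted chains. By the K\"unneth formula, their homology is the tensor product of the Hochschild homology of $S(F^*)$ and the twisted homology of $S(N^*)$.
The latter is the Koszul homology of the regular sequence $(1-s^*)x^k$, so it is $\mathbb R$. The Hochschild--Kostant--Rosenberg theorem for $F$ concludes.
\end{proof}

\section{The compatibility between cap-products}\label{s-4}

We keep the notation of Section \ref{s-3}. Let $\alpha$ be a cocycle for $\dm+[\gamma,\ ]$, not necessarily invariant. After multiplying by an odd parameter we may assume that
its total degree is even, so that no sign depends on it.

\subsection{A closed form on Kontsevich's eye}

Choose a smooth function $f$ on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. For $|\Re z|\le\frac12$ put
\[
\varphi(z)=\tfrac1\pi\arg\sin\pi z\in[0,1],\qquad\chi=\dd(f\circ\varphi).
\]
The function $\varphi$ takes the values $0$ and $1$ on the lines $\Re z=\pm\frac12$ and on the real axis away from $0$. So $\chi$ is a smooth closed form on the eye $\mathcal D^+_{1,1}$.
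On its support, $z$ has a preferred lift, with $\theta=\Re z\in(-\frac12,\frac12)$. Its boundary values are:
\begin{itemize}
\item[$a)$] zero, when $z$ goes to the boundary away from $t_0$;
\item[$b)$] $\dd f\big(\frac1\pi\arg(z-t_0)\big)$, when $z$ collapses to $t_0$;
\item[$c)$] $h(\theta)\,\dd\theta$ at the cusp, where $\varphi=\frac12-\theta$. Here $h(\theta)=-f'(\frac12-\theta)$ has integral $1$.
\end{itemize}

We add to \eqref{eq-S} an interior point $z$, labelled by $e^{\theta\LL_v}\alpha$, and define
\begin{equation}\label{eq-H1}
\mathcal H^1(\alpha,c)=\sum_{n\geq0}\frac1{n!}\int_{\mathcal D^+_{n+1,m+1}}\chi\wedge\pr\,e^\Theta
\Big(e^{\theta\LL_v}\alpha\otimes\bigotimes_i\Gamma_i\otimes\bigotimes_je^{t_j\LL_v}a_j\Big).
\end{equation}
In the half-plane, with $t_0$ the position of the marked argument, we define a marked cochain
\[
K_\alpha(a_{-p},\dots,\underline{a_0},\dots,a_q)=\sum_{n\geq0}\frac1{n!}\int_{\mathcal C^+_{n+1,p+q+1}}
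f\big(\tfrac1\pi\arg(z-t_0)\big)\,\pr^Ke^{\Theta^K}\Big(\alpha\otimes\gamma^{\otimes n}\otimes\bigotimes_ja_j\Big).
\]
Let $\Pi_\alpha$ be the same expression with $\dd f$ in place of $f$. We fix its overall sign, and that of \eqref{eq-cap}, so that $\alpha=1$ acts as the identity when $\gamma=0$.
In that case $\mathcal H^1$ and $K_\alpha$ vanish, which fixes the relative signs on the left-hand sides of the next two propositions.

\subsection{The homotopy on the disk}

\begin{Prop}\label{p-disk}
Put $\bar\alpha=\int h(\theta)\,e^{\theta\LL_v}\alpha\,\dd\theta$. For every chain $c$,
\[
\mathcal S_\gamma\big((\Pi_\alpha)_*c\big)-\iota_{\bar\alpha^s}\mathcal S_\gamma(c)=\pm\,\delta\mathcal H^1(\alpha,c)\pm\mathcal H^1(\alpha,\mathrm b_\gamma c).
\]
\end{Prop}
\begin{proof}
Apply Stokes' formula to \eqref{eq-H1}. The faces whose cluster does not contain $z$ are treated exactly as in Proposition \ref{p-chain}, and give the right-hand side.
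It remains to consider the clusters containing $z$.

For type $i)$, only the collision of $z$ with one other point contributes. Together with the term where $\dd^{\rm tot}$ hits the label of $z$, it produces the label
\[
\big(\dd^{\rm tot}+[\gamma,\ ]-\dd\theta\,\LL_v\big)e^{\theta\LL_v}\alpha=e^{\theta\LL_v}\big(\dm\alpha+[\gamma,\alpha]\big)=0 .
\]

For type $ii)$, the cluster must contain $t_0$, by $a)$. There $\theta=0$ and $\dd\theta_i=0$, so its interior labels are $\alpha$ and copies of $\gamma$. By $b)$, Lemma \ref{l-faces} and
\eqref{eq-rule}, these faces give $\mathcal S_\gamma((\Pi_\alpha)_*c)$.

For type $iii)$, the form $\chi$ supplies the factor $\dd\theta$, by $c)$. The remaining form on $\mathcal D_S$ may be written in terms of differences of points. It is invariant under the integer
translation of every point other than $z$, and hence also of $z$. Lemma \ref{l-cusp} applies, so only $S=\{z\}$ contributes. The computation in Proposition \ref{p-chain} now gives the
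contraction alone, since $\dd\theta$ has been used. The result is $\iota_{\bar\alpha^s}\mathcal S_\gamma(c)$.
\end{proof}

\subsection{The homotopy on the half-plane}

\begin{Prop}\label{p-plane}
We have $\Pi_\alpha-\Phi_{\mathcal U_\gamma(\alpha)}=\pm\,\partial K_\alpha$.
\end{Prop}
\begin{proof}
Apply Stokes' formula to the integrand of $K_\alpha$. Its de Rham differential is the integrand of $\Pi_\alpha$. Interior collisions give $\dm K_\alpha$, by the Maurer--Cartan equation and
the cocycle condition on $\alpha$. A boundary cluster containing both $z$ and $t_0$ gives $\tg\{K_\alpha\}$. One not containing $z$ gives $K_\alpha\{\tg\}$.

A cluster containing $z$ but not $t_0$ inserts $\mathcal U_\gamma(\alpha)$ into $\tg$. On such a face $f=1$ if the cluster lies to the right of $t_0$, and $f=0$ if it lies to the left.
These faces therefore give $\Phi_{\mathcal U_\gamma(\alpha)}$.
\end{proof}

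\subsection{End of the proof in the linear case}

\begin{Thm}\label{t-local}
There is a bilinear operator $\mathcal H_\gamma$ such that, for all cocycles $\alpha$ and $c$,
\[
\mathcal S_\gamma\big(\mathcal U_\gamma(\alpha)\cap c\big)-\iota_{\alpha^s}\mathcal S_\gamma(c)=\delta\,\mathcal H_\gamma(\alpha,c).
\]
The operators $\mathcal S_\gamma$ and $\mathcal H_\gamma$ are power series in $\gamma$, equivariant under the centralizer of $g$. They do not change when a
$g$-invariant linear vector field, with coefficients in $\mathfrak n$, is added to $\gamma$.
\end{Thm}
\begin{proof}
Put $\beta=\int h(\theta)\int_0^\theta e^{u\LL_v}\alpha\,\dd u\,\dd\theta$. This is a cocycle, and $[v,\beta]=\bar\alpha-\alpha$. Cartan's formul\ae\ give
\[
[\delta,\LL_{\beta^s}]=-[\iota_v,\LL_{\beta^s}]=\pm(\iota_{\bar\alpha^s}-\iota_{\alpha^s}).
\]
By Lemma \ref{l-alg} and Propositions \ref{p-chain}, \ref{p-disk} and \ref{p-plane}, we may take
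\[
\mathcal H_\gamma(\alpha,c)=\pm\mathcal H^1(\alpha,c)\pm\mathcal S_\gamma\big((K_\alpha)_*c\big)\pm\LL_{\beta^s}\mathcal S_\gamma(c).
\]
Equivariance holds because each $\nu_k$ depends only on the eigenvalue.

For the last claim, consider a graph in which a copy of $\gamma$ is replaced by an invariant linear vector field. The corresponding point has one outgoing edge, and its label is
differentiated at most once in $x$. So at most two forms depend on this point, and both are needed to integrate over it. They are $\omega_\nu(z_1,z)$ and $\omega_\nu(z,z_2)$ with the same
$\nu$, or else $\dd\Re z$ and $\omega_0(z,z_2)$. The integral vanishes by Lemma \ref{l-lin}. For $K_\alpha$ we use Lemma \ref{l-K2} instead.
\end{proof}

\section{Some special cases of interest}\label{s-5}

\subsection{Poisson orbifolds}

Let a finite group $G$ act on $X$, and let $\pi\in\hbar\,\Tp(X)[\![\hbar]\!]$ be an invariant formal Poisson structure. Let $A_\hbar$ be its quantization, built from an invariant connection.
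Each fixed locus $X^g$ carries the Poisson structure $\pi^g$. We use completed tensor products, so that the $m$-chains of $C^\infty(X)$ are the smooth functions on $X^{m+1}$.

\begin{Cor}
There is an isomorphism
\[
\HH_\bullet(A_\hbar\rtimes G)\cong\Big(\bigoplus_{g\in G}\Ho^{\rm Poiss}_\bullet(X^g,\pi^g)\Big)^G
\]
of modules over $\Ho_{\rm Poiss}^\bullet(X,\pi)^G$.
\end{Cor}
\begin{proof}
The left-hand side is the $G$-invariant part of the sum of the twisted homologies of $A_\hbar$ \cite{Lo}. At $\hbar=0$, the $g$-twisted homology is $\mathcal A(X^g)$, through the
Hochschild--Kostant--Rosenberg map \cite{BN}. So passing to jets along $X^g$ is a quasi-isomorphism at $\hbar=0$, and hence over $\mathbb R[\![\hbar]\!]$.
Now apply Theorem A. Its isomorphism depends naturally on $g$ and the connection, so it commutes with conjugation.
\end{proof}

\begin{Exa}
Let $\gamma=\hbar\,\partial_x\wedge\partial_y$, with $g^*x=\lambda x$, $g^*y=\lambda^{-1}y$ and $\lambda=e^{2\pi i\nu}\ne1$. On $0$-chains the integral \eqref{eq-S} factors over the interior points.
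Stokes' formula gives $\int\omega_\nu(z,0)\wedge\omega_{1-\nu}(z,0)=\frac12\frac{1+\lambda}{1-\lambda}$. Hence
\[
\mathcal S_\gamma(a)=\exp\Big(\frac\hbar2\,\frac{1+\lambda}{1-\lambda}\,\partial_x\partial_y\Big)a\,\Big|_{x=y=0},
\]
which is the known twisted trace on the Weyl algebra; compare \cite{PPT}.
\end{Exa}

\subsection{A singular point: proof of Theorem B}

For a semi-free resolution $R\to A$, the spaces in Theorem B are
\[
\HO_\bullet(A)=\bigoplus_p\Ho_\bullet\big(\Omega^p_R[p]\big),\qquad \HT^\bullet(A)=\bigoplus_p\Ho^\bullet\big(\operatorname{Hom}_R(\Omega^p_R[p],R)\big).
\]
Contraction with a $p$-vector takes $q$-forms to $(q-p)$-forms.

For a linear form $\epsilon$ on homology of degree $2$, let $r_j(\epsilon)$ be the rank of the pairing $(\alpha,c)\mapsto\epsilon(\alpha\cdot c)$ between cohomology of degree $j$ and homology
of degree $j+2$. Isomorphisms as in Theorem B would preserve these ranks. The theorem therefore follows from the next two lemmas. Write $A=k\oplus W$, with $\dim W=3$ and $W^2=0$.

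\begin{Lem}
There is a linear form $\epsilon$ on $\HH_2(A)$ with $r_1(\epsilon)=1$ and $r_2(\epsilon)\geq21$.
\end{Lem}
\begin{proof}
On normalized chains, the differential kills $W\otimes W^{\otimes m}$. It acts on $1\otimes W^{\otimes m}$ as $1-t$, where $t$ is $(-1)^{m-1}$ times the cyclic rotation. So for $m\geq1$,
\begin{equation}\label{eq-HH}
\HH_m(A)=(W^{\otimes m})^t\oplus(W^{\otimes(m+1)})_t .
\end{equation}
Every linear map $P:W^{\otimes j}\to W$ is a cocycle. Its cap-product kills the second summand, and sends $(1|w_1|\cdots|w_m)$ to $\pm(P(w_1,\dots,w_j)|w_{j+1}|\cdots|w_m)$.
Define $\epsilon$ to be zero on the first summand of $\HH_2$, and $\epsilon(w_0|w_1|w_2)=\det(w_0,w_1,w_2)$ on the second.

We have $\HH^1(A)=\mathfrak{gl}(W)$ and $(W^{\otimes3})^t=S^3W\oplus\bigwedge^3W$. The pairing vanishes on $S^3W$, and is a non-zero multiple of the trace on $\bigwedge^3W$. So $r_1(\epsilon)=1$.

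Suppose that $c\in(W^{\otimes4})^t$ pairs to zero with every $P:W^{\otimes2}\to W$. Then $c$ is symmetric in its last two factors. By rotation it is symmetric in any two adjacent factors, hence
totally symmetric. But then $c=tc=-c$. So
\[
r_2(\epsilon)\geq\dim(W^{\otimes4})^t=\tfrac14(81-3+9-3)=21 .\qedhere
\]
\end{proof}

\begin{Lem}
If a linear form $\epsilon$ on $\HO_2(A)$ has $r_1(\epsilon)=1$, then $r_2(\epsilon)\le18$.
\end{Lem}
\begin{proof}
Choose $R$ with an action of $\mathrm{GL}(W)$. By \eqref{eq-HH} and Quillen's natural isomorphism $\HO_\bullet\cong\HH_\bullet$, the part of $\HO_\bullet$ of polynomial weight $3$ lies in degrees $2$ and $3$.
Cartan's formula for the Euler field shows that $\dd$ maps the first of these pieces bijectively onto the second, and kills the second. For $c$ of degree $3$ and weight $3$, and
$D\in\HT^1=\mathfrak{gl}(W)$, we thus have $\dd\iota_Dc=D\cdot c$. Hence
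\[
\epsilon(\iota_Dc)=\epsilon'(D\cdot c),\qquad\epsilon'=\epsilon\circ\dd^{-1}.
\]
If $r_1(\epsilon)=1$, then $\mathfrak{gl}(W)\epsilon'$ has dimension at most one. It contains $\epsilon'$, since the identity acts by a non-zero scalar. So $\epsilon'$ is $\mathfrak{sl}(W)$-invariant, and so is
$\epsilon$ in weight $3$.

Let $I=(x,y,z)^2$ and let $\mathbb L$ be the cotangent complex. Then $\HO_2=\Omega^2_A\oplus\Ho_1(\mathbb L)$, and
\[
\Ho_1(\mathbb L)=\ker(I/I^2\to A\otimes W)=S^3W .
\]
So $\epsilon$ vanishes on the summand of one-forms.

Next, $\HT^2=\operatorname{Ext}^1(\mathbb L,A)\oplus\operatorname{Hom}_A(\Omega^2_A,A)$. The four-form part of $\HO_4$ is $\Omega^4_A=0$. So the second summand, which consists of bivectors, maps $\HO_4$
into $\Ho_1(\mathbb L)$ and lies in the kernel of the pairing. The first summand is a quotient of $\operatorname{Hom}_A(I/I^2,A)=\operatorname{Hom}(S^2W,W)$, which has dimension $18$.
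\end{proof}

\section{Application: twisted homological Duflo isomorphism}\label{s-6}

Let $\mg$ be a finite-dimensional real Lie algebra with a semisimple automorphism $\sigma$. Denote by ${}_\sigma\mathrm U(\mg)$ the enveloping algebra with the action $x\cdot u=\sigma(x)u-ux$.
The algebra $\Ho^\bullet(\mg,\mathrm S(\mg))$ acts on $\Ho_\bullet(\mg,{}_\sigma\mathrm U(\mg))$ through the Duflo isomorphism. It also acts on $\Ho_\bullet(\mg^\sigma,\mathrm S(\mg^\sigma))$, by restricting cochains to
$\mg^\sigma$ and projecting their values along $(1-\sigma)\mg$.

\begin{Thm}
There is an isomorphism of $\Ho^\bullet(\mg,\mathrm S(\mg))$-modules
\[
\Ho_\bullet\big(\mg,{}_\sigma\mathrm U(\mg)\big)\,\xrightarrow{\ \sim\ }\,\Ho_\bullet\big(\mg^\sigma,\mathrm S(\mg^\sigma)\big).
\]
\end{Thm}
\begin{proof}
Take $V=\mg^*$ and $g^*=\sigma$, and let $\gamma$ be $\hbar$ times the linear Poisson structure. Each copy of $\gamma$ lowers the weight by one. So all our series are finite on polynomials,
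and we may put $\hbar=1$. For the filtration by weight, the associated graded of $\mathcal S_\gamma$ is $\mathcal S_0$. Hence $\mathcal S_\gamma$ is a quasi-isomorphism by Proposition \ref{p-qis}.

The quantized algebra is naturally $\mathrm U(\mg)$, and $\mathcal U_\gamma$ induces the Duflo isomorphism on cohomology \cite[Section 8]{K}, \cite{PT}. The source of $\mathcal S_\gamma$ therefore computes
$\Ho_\bullet(\mg,{}_\sigma\mathrm U(\mg))$. Its target is the Chevalley--Eilenberg complex of $\mg^\sigma$ with values in $\mathrm S(\mg^\sigma)$. Theorem \ref{t-local} gives the compatibility with the actions.
\end{proof}

For $\sigma=\mathrm{id}$, the existence of such an isomorphism is the homological Duflo theorem of \cite[Section 7]{CR}.

\section{Proof of the main result}\label{s-7}

\subsection{Fedosov resolutions}

Let $\nabla$ be a $g$-invariant connection, which we may take torsion-free. We use the following facts from \cite{D1}.
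There are DG Lie algebras $\mg_1=\Omega(X,\mathcal T_{\rm poly})$ and $\mg_2=\Omega(X,\mathcal D_{\rm poly})$ of forms with values in formal polyvector fields and polydifferential operators on the
tangent spaces. They carry a flat connection $D$. Taylor expansion gives quasi-isomorphisms
\[
\lambda:\Tp(X)\to\mg_1,\qquad\lambda:\Dp(X)\to\mg_2 ,
\]
which preserve the bracket and, on $\Dp(X)$, the insertion of operators. In a local frame $D=\dd+B$, where $B$ is a one-form with values in formal vector fields.
Twisting the local morphism $\mathcal U$ by $B$ gives a global $L_\infty$-morphism $\mathfrak U:\mg_1\to\mg_2$.

These objects are built from $\nabla$ alone, and so is a contraction of $\mg_2$ onto $\Dp(X)$. Homotopy transfer along this contraction is given by universal formul\ae.
It yields the $g$-equivariant global morphism $\mathcal U$ and a $g$-equivariant $L_\infty$-morphism
\[
\mathfrak W:\Tp(X)\to\mg_2\otimes\Omega(\Delta^1),\qquad \mathrm{ev}_0\mathfrak W=\mathfrak U\lambda,\quad\mathrm{ev}_1\mathfrak W=\lambda\,\mathcal U .
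\]
Here $\Omega(\Delta^1)$ denotes polynomial forms on the interval.

\subsection{Resolutions over the fixed locus}

The automorphism $\dd g$ of $TX|_Y$ is parallel. So $Y$ is covered by open sets $U$ with frames of $TX|_U$ in which $\dd g$ is a constant matrix $se^v$. In such a frame $B|_U$ is invariant under this
matrix, and hence under $s$ and $v$. Thus $s$ and $v$ commute with $D$, and act on the formal neighbourhood of $Y$, as stated in the Introduction.

Let $\mathcal C$ be the bundle over $Y$ of formal $\dd g$-twisted chains on the spaces $T_yX$. Let $\mathcal E$ be the bundle of formal forms on the spaces $\ker(1-s_y)$, with differential $-\iota_v$. Put
\[
\mathfrak M_2=\Omega(Y,\mathcal C),\qquad\mathfrak M_1=\Omega(Y,\mathcal E),
\]
with $D$ added to their differentials. The algebras $\mg_2$ and $\mg_1$ act on them after restriction to $Y$.

Taylor expansion gives quasi-isomorphisms $\lambda:C^{\rm poly}(X,g)\to\mathfrak M_2$ and $\lambda:\mathcal A(Z)\to\mathfrak M_1$. Indeed, for a submanifold $Y\subset M$, the forms on $Y$ with values in the jet
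bundle of $M$ resolve the jets along $Y$. Locally $M=Y\times\mathbb R^j$, and this is the usual formal Poincar\'e lemma with coefficients in $\mathbb R[\![w_1,\dots,w_j]\!]$.
We apply it to functions on $M=X^{m+1}$ and to forms on $M=Z$.

\subsection{End of the proof of Theorem A}

Over $U$, apply Sections \ref{s-3} and \ref{s-4} with the coefficient algebra $\Omega(U)\otimes\mathfrak m$ and the invariant MCE $B+\lambda(\gamma)$. By Lemma \ref{l-K3}, the associated
$A_\infty$-structure is $\mu+B+\mathfrak U(\lambda\gamma)$. The term $B$ has a single argument, so it does not enter the cap-product \eqref{eq-cap}.

Two of our frames differ by a map into the centralizer of $se^v$. Such a change conjugates $B$ and adds to it a one-form with values in invariant linear vector fields.
By Theorem \ref{t-local}, the operators $\mathcal S$ and $\mathcal H$ therefore glue. We obtain a morphism of $L_\infty$-modules $\mathfrak S:\mathfrak M_2\to\mathfrak M_1$, together with a global homotopy for the
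cap-product. Filtering by the form degree on $Y$ and using Proposition \ref{p-qis}, we see that $\mathfrak S$ is a quasi-isomorphism.

We now have a chain of quasi-isomorphisms
\[
C^{\rm poly}(X,g)\xrightarrow{\ \lambda\ }\mathfrak M_2\xleftarrow{\ \mathrm{ev}_1\ }\mathfrak M_2\otimes\Omega(\Delta^1)\xrightarrow{\ \mathrm{ev}_0\ }\mathfrak M_2
\xrightarrow{\ \mathfrak S\ }\mathfrak M_1\xleftarrow{\ \lambda\ }\mathcal A(Z)
\]
of $L_\infty$-modules over $\Tp(X)^g$. The action on the first five terms is through $\mathcal U$, $\lambda\,\mathcal U$, $\mathfrak W$, $\mathfrak U\lambda$ and $\lambda$ respectively. This proves the first assertion of Theorem A.

Twist the chain by an invariant MCE $\gamma$. The arrows remain quasi-isomorphisms, because the $\mathfrak n$-adic filtration is complete and $\gamma$ disappears from the associated graded.
A cocycle $\alpha$ acts on the first four terms by the cap-products with
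\[
\mathcal U_\gamma(\alpha),\qquad\lambda\,\mathcal U_\gamma(\alpha),\qquad\mathfrak W_\gamma(\alpha),\qquad\mathfrak U_{\lambda\gamma}(\lambda\alpha).
\]
It acts on the last two by contraction with $(\lambda\alpha)^s$ and $\alpha^s$. Every arrow other than $\mathfrak S$ commutes strictly with these actions. The arrow $\mathfrak S$ commutes with them on cohomology,
by the global homotopy. \qed

\section{Appendix}

The following results of Kontsevich were used above. The first is proved in \cite[Section 6.6]{K}, and the other two in \cite[Section 7]{K}.

\begin{Lem}\label{l-K1}
Let $f_1,\dots,f_{2d}$ be invertible regular functions on a smooth complex algebraic variety of dimension $d\geq1$. Then the integral of $\dd\arg f_1\wedge\cdots\wedge\dd\arg f_{2d}$ converges absolutely
and is zero. In particular, for $n\geq3$, any product of forms $\dd\arg(z_j-z_i)$ has integral zero over $\mathcal C_n$.
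\end{Lem}

\begin{Lem}\label{l-K2}
For $z_1\in\mathbb H$ and $z_2\in\mathbb H\cup\mathbb R$, possibly equal, $\int_{z\in\mathbb H}\omega(z_1,z)\wedge\omega(z,z_2)=0$.
\end{Lem}

\begin{Lem}\label{l-K3}
The local morphism $\mathcal U$ is $\mathrm{GL}(V)$-equivariant. For $n\geq2$, the component $\mathcal U_n$ vanishes if one argument is a linear vector field, or if all arguments are vector fields.
\end{Lem}

\end{document}
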